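\documentclass[prd,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage{braket}
\usepackage{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Limitless and Optimal Quantum Energy Teleportation via Strictly Local Probes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much energy strictly local operations can teleport through the vacuum of a massless scalar field. We prove that a classical message of entropy $S$ teleports at most $S/(2\pi L)$, where $L$ is the light-cone gap between the agents, and we construct protocols that approach this rate. In 3+1 dimensions they teleport $(1-o(1))\ln d/(2\pi L)$ with a $d$-valued message. The teleported energy is therefore unlimited even when the laboratories, their distance and the signalling delay are fixed. For a chiral field in 1+1 dimensions, we show that the optimal return on an investment $E$ is exactly $E/(1+12\pi LE)$. Hence the bound $1/(12\pi L)$ of Hotta, Matsumoto and Yusa is sharp, and the efficiency can be brought arbitrarily close to one.
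\end{abstract}

\maketitle

\section{Introduction}

In Quantum Energy Teleportation (QET) \cite{Hotta2008,HottaEM,Review}, a sender, A, measures a field in its vacuum state and reports the result to a receiver, B. The field around B is still in the vacuum, so on his own he can only add energy to it. With A's message he can extract an average energy $E_B$, which is at most the energy $E_A$ that A has put in.

How large can $E_B$ be? For a chiral massless field in 1+1 dimensions and agents separated by a gap $L$, Hotta, Matsumoto and Yusa \cite{HMY} deduced $E_B\le 1/(12\pi L)$ from Flanagan's inequality \cite{Flanagan}. They gave no protocol that reaches this value. Verdon-Akzam, Mart\'in-Mart\'inez and Kempf \cite{VMK} obtained unbounded $E_B$ by letting A send a $d$-valued message with $d\to\infty$. Their interaction Hamiltonians have non-local power-law tails, and to suppress these the distance and the size of B's detector must also go to infinity. Later field-theoretic work established scaling laws for particular local protocols \cite{Funai,Ikeda,Haque}. To our knowledge the optimum over all local protocols has not been found, either for a given message size or for a given investment.

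Here we solve both problems, the first asymptotically and the second exactly, using only operations of compact support. We prove three results.

(i) In 1+1 and 3+1 dimensions, a $d$-valued message of Shannon entropy $S$ allows at most
\begin{equation}\label{eq:R1}
E_B\le\frac{S}{2\pi L}\le\frac{\ln d}{2\pi L},
\end{equation}
and in both cases the supremum of $E_B/S$ equals $1/(2\pi L)$.

(ii) In 3+1 dimensions, for laboratories of any fixed radius, at any fixed distance and with any fixed gap $L>0$,
\begin{equation}\label{eq:R2}
\sup E_B=\big(1-o(1)\big)\frac{\ln d}{2\pi L}\qquad(d\to\infty).
\end{equation}
Limitless QET thus requires neither non-local couplings nor an infinite separation.

(iii) For the chiral field in 1+1 dimensions, where limitless local QET is impossible, and for every $E>0$,
\begin{equation}\label{eq:R3}
\sup\{E_B:\ E_A\le E\}=\frac{E}{1+12\pi LE}.
\end{equation}
This supremum runs over all finite $d$. The upper bound in \eqref{eq:R3} is a form of the known quantum interest constraint \cite{FordRoman,FewsterTeo}. What is new is that local operations and one-way classical communication saturate it.

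\subsection{Mathematical Setup}

\subsubsection{Quantum Fields}

We set $\hbar=c=1$ and $\tilde f(\omega)=\int\dd x\,e^{\ii\omega x}f(x)$. In 1+1 dimensions we use the left-moving momentum field, with $x$ denoting the null coordinate $x^+$:
\begin{equation}
\Pi(x)=-\ii\int_0^\infty\!\dd\omega\sqrt{\tfrac{\omega}{4\pi}}\left(a_\omega e^{-\ii\omega x}-a_\omega^\dagger e^{\ii\omega x}\right),\qquad
\braket{\Pi(x)\Pi(x')}=\frac{-1}{4\pi(x-x'-\ii0)^2}.
\end{equation}
The energy density is $\varepsilon=\,:\!\Pi^2\!:$ and the Hamiltonian is $H=\int\varepsilon\,\dd x=\int\dd\omega\,\omega a_\omega^\dagger a_\omega$. This is the normalization of \cite{HMY}; that of \cite{VMK} has an extra factor $1/2$. For $\Pi(f)=\int f\Pi\,\dd x$ with real $f$,
\begin{equation}
[\Pi(f),\Pi(g)]=\frac{\ii}{2}\int fg'\,\dd x,\qquad
\lVert f\rVert^2\equiv\braket{\Pi(f)^2}=\int_0^\infty\frac{\omega\,\dd\omega}{4\pi}|\tilde f(\omega)|^2 .
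\end{equation}
We write $\lVert\cdot\rVert_2$ for the $L^2(\dd x)$ norm. The unitary $e^{-\ii\Pi(g)}$ shifts $\Pi$ by $g'/2$, so
\begin{equation}\label{eq:disp}
e^{\ii\Pi(g)}He^{-\ii\Pi(g)}=H+\Pi(g')+\tfrac14\lVert g'\rVert_2^2 .
\end{equation}

The massless field in 3+1 dimensions contains one such chiral field for every direction $\bm n$. Setting $a_\omega(\bm n)=\ii\omega\,a(\omega\bm n)$ in its plane-wave expansion gives
\begin{equation}\label{eq:planewave}
\phi(t,\bm x)=\frac1{2\pi}\int_{S^2}\!\dd^2n\;\Pi(t-\bm n\cdot\bm x,\bm n),\qquad H=\int_{S^2}\!\dd^2n\int\dd u:\!\Pi(u,\bm n)^2\!:.
\end{equation}
If $Y_j$ are real orthonormal functions on the sphere, then $\Pi_j(u)=\int\dd^2n\,Y_j(\bm n)\Pi(u,\bm n)$ are independent copies of the chiral field. We call them \emph{channels}.

\subsubsection{Strictly Local Protocols}

In 1+1 dimensions A's region is $x<0$ and B's is $x>L$. If A finishes at time $0$ and B starts at time $T$, a distance $D$ to her right, then $L=T+D$.

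In 3+1 dimensions the laboratories are open balls of radius $r$ whose centres are a distance $D$ apart. A acts in hers at times $t<0$, and B acts in his at times $t>T$, where
\begin{equation}
L\equiv T-D-2r>0 .
\end{equation}
The two regions are timelike separated, so the message has time to arrive. By the strong Huygens principle their field operators commute, as in Hotta's electromagnetic protocol \cite{HottaEM}. In both settings, therefore, the averaged state in B's region is exactly the vacuum until he acts.

A \emph{strictly local protocol} consists of measurement operators $A_1,\dots,A_d$ with $\sum_mA_m^\dagger A_m=I$, and isometries $B_1,\dots,B_d$. Each may attach gapless ancillas, and each acts on the field only through operators in a bounded part of its owner's region. This covers arbitrary local measurements and arbitrary local feedback. With $\ket{\Psi_m}=A_m\ket0$, let
\begin{equation}
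\begin{gathered}
p_m=\braket{\Psi_m|\Psi_m},\qquad S=-\sum_mp_m\ln p_m,\\
E_A=\sum_m\bra{\Psi_m}H\ket{\Psi_m},\qquad E_B=E_A-\sum_m\bra{\Psi_m}B_m^\dagger HB_m\ket{\Psi_m}.
\end{gathered}
\end{equation}
As usual, we require the states to have finite mean energy, given by the integral of their mean energy density.

\section{The New Protocols}

\subsection{Description}\label{sec:desc}

\subsubsection{Sender's Action on the Field}

A couples finitely many gapless oscillators, $[Q_k,P_l]=\ii\delta_{kl}$, to the field through the Unruh-DeWitt Hamiltonian
\begin{equation}\label{eq:HA}
H_{\mathcal A}(t)=\sum_kP_k\int\dd^3x\,\lambda_k(t,\bm x)\phi(t,\bm x),
\end{equation}
where the $\lambda_k$ are smooth and compactly supported in her region. In 1+1 dimensions she uses $H_{\mathcal A}(t)=\sum_kP_kF_k(t)\Pi(t)$. This is a multi-pointer measurement of the Arthurs-Kelly type \cite{AK}.

Let $\Phi_k$ be the corresponding smeared fields, with $[\Phi_k,\Phi_l]=\ii c_{kl}$. The Magnus series ends at second order. The evolution is therefore $U_{\mathcal A}=\exp(-\ii\sum_kP_k\Phi_k)$, times a unitary on the probes alone, which A undoes. The probe operators $Z_k=Q_k-\frac12\sum_lc_{kl}P_l$ satisfy
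\begin{equation}\label{eq:readout}
U_{\mathcal A}^\dagger Z_kU_{\mathcal A}=\Phi_k+Q_k,\qquad [Z_k,Z_l]=\ii c_{kl}.
\end{equation}
A prepares the probes in independent centred Gaussian states with small $\braket{Q_k^2}$. She can then carry out any measurement of the $\Phi_k$ on the $Z_k$ instead, up to arbitrarily weak classical noise. In the chiral case her coupling leaves the energy density
\begin{equation}\label{eq:tA}
\varepsilon_A(x)=\tfrac14\sum_k\braket{P_k^2}F_k'(x)^2 ,
\end{equation}
which has no tails.

\subsubsection{Receiver's Action on the Field}

On receiving $m$, B switches on a classical source that shifts $\Pi(x)$ by $-u(x)$. Here $u=-g'/2$ with $g\in C_c^\infty(L,\infty)$. Let $\bar\Pi_m(x)$ be the mean field conditioned on $m$. By \eqref{eq:disp}, B gains $2\int u\bar\Pi_m-\int u^2$. The admissible $u$ are dense in $L^2(L,\infty)$, so he can come arbitrarily close to
\begin{equation}\label{eq:gain}
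\mathcal E_m=\int_L^\infty\dd x\,\bar\Pi_m(x)^2 .
\end{equation}

\subsection{Energy Extraction}\label{sec:click}

We first optimize the energy per unit of message entropy in one channel. The starting point is Unruh and Wald's observation that detecting a Rindler quantum on one side of a horizon signals an excitation on the other side \cite{UW}. The same correlations exist between the past and the future \cite{OlsonRalph}. A quantum of large dimensionless Rindler frequency $\nu$ occurs with probability about $e^{-2\pi\nu}$, and its partner near $x=L$ has energy about $\nu/L$. The ratio of energy to information is then $1/(2\pi L)$. We now turn this estimate into a protocol in which B needs only his classical source.

Fix $\epsilon>0$. Choose an envelope $\psi$ with $\int|\psi|^2\dd s=1$ such that
\begin{equation}\label{eq:env}
\int_{\ln L}^\infty e^{-s}|\psi(s)|^2\dd s\ge\frac{1-\epsilon}{L},\qquad \tilde\psi\in C_c^\infty(0,\nu_1)
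\end{equation}
for some $\nu_1$. It exists because functions with smooth compactly supported Fourier transform are dense in $L^2$, and a frequency shift does not change $|\psi|$.

For each $\nu_0>0$, appendix \ref{ApB} constructs from $\psi$ a mode $b$ on $x<0$, with $[b,b^\dagger]=1$ and Rindler frequencies in $(\nu_0,\nu_0+\nu_1)$. In the vacuum this mode is in a thermal state $\rho$, whose occupation $\bar n$ tends to zero as $\nu_0\to\infty$. For an integer $K\ge2$ define, in its number basis,
\begin{equation}\label{eq:M}
\ket\varphi=\frac1{\sqrt K}\sum_{j=K^2-K+1}^{K^2}\ket j,\qquad
M=\frac{\rho^{-1/2}\ket\varphi\!\bra\varphi\rho^{-1/2}}{\bra\varphi\rho^{-1}\ket\varphi}.
\end{equation}
A measures the projector $M$, and B acts only if it clicks. We show in appendix \ref{ApB} that the click probability $p$ and the gain per click $\mathcal E$ obey
\begin{equation}\label{eq:click}
\ln\frac1p\le2\pi K^2(\nu_0+\nu_1)+\ln(1+\bar n),\qquad
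\mathcal E\ge\frac{(1-\epsilon)(1-1/K)^3}{1+\bar n}\,\frac{K^2\nu_0}{L},
\end{equation}
and that $p\to0$ as $\nu_0\to\infty$. The binary entropy satisfies $S(p)\le p\,[1+\ln(1/p)]$, and $E_B=p\mathcal E$. Hence
\begin{equation}\label{eq:rate}
\liminf_{\nu_0\to\infty}\frac{E_B}{S}\ge\frac{(1-\epsilon)(1-1/K)^3}{2\pi L}.
\end{equation}
Truncating the profiles to compact support and including the probe noise changes $p$ and $\mathcal E$ arbitrarily little (appendix \ref{ApB}). So strictly local binary protocols bring $E_B/S$ arbitrarily close to $1/(2\pi L)$.

\subsection{Message Size vs. Energy Scaling}\label{sec:scaling}

We now pass to 3+1 dimensions. Fix $L'>L$ and $0<\epsilon<1$. By \eqref{eq:rate} there is a strictly local one-channel protocol for the gap $L'$ with $p<1/4$ and
\begin{equation}
p\mathcal E\ge(1-\epsilon)\frac{S(p)}{2\pi L'} .
\end{equation}
Run it in $N$ independent channels. If at most $(1+\epsilon)pN$ channels click, A sends the list of those that did. Otherwise she sends the empty list. B displaces the listed channels.

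By the standard binomial estimate and the concavity of $S(p)$, the number of possible lists is at most
\begin{equation}
e^{NS((1+\epsilon)p)}\le e^{N(1+\epsilon)S(p)} .
\end{equation}
A $d$-valued message therefore suffices for $N=\lfloor\ln d/[(1+\epsilon)S(p)]\rfloor$. Each listed channel yields $\mathcal E$, so the law of large numbers gives
\begin{equation}\label{eq:block}
E_B=\big(1-o(1)\big)Np\mathcal E\ge\big(1-o(1)\big)\frac{1-\epsilon}{1+\epsilon}\,\frac{\ln d}{2\pi L'} .
\end{equation}

It remains to address $N$ channels from laboratories of fixed size. In appendix \ref{ApC} we prove that, for every $N$, multipole sources compactly supported in the two regions reproduce this protocol's $E_A$ and $E_B$ to any accuracy. Letting $d\to\infty$, and then $\epsilon\to0$ and $L'\to L$, proves the lower bound in \eqref{eq:R2}. The upper bound is \eqref{eq:R1}, which we prove in appendix \ref{ApA}.

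\subsection{Invested vs. Extracted Energy}\label{sec:trade}

We return to one chiral field and prove the lower bound in \eqref{eq:R3}. B will now squeeze the field as well as displace it.

\subsubsection{A Joint Operation}

Consider $\mathcal K=\sum_k\kappa_k\Pi(f_k)^2$ with finitely many real $f_k$ and $\kappa_k$. The Heisenberg equation it generates is $\dot\Pi(x)=\sum_k\kappa_kf_k'(x)\Pi(f_k)$. Thus
\begin{equation}\label{eq:heis}
e^{\ii\mathcal K}\Pi(x)e^{-\ii\mathcal K}=\Pi(x)+\sum_{kl}f_k'(x)C_{kl}\Pi(f_l),\qquad C=\kappa\int_0^1e^{t\sigma\kappa}\dd t,
\end{equation}
where $\kappa=\mathrm{diag}(\kappa_k)$ and $\sigma_{kl}=\int f_kf_l'$. Suppose that $f_k=f_k^A+f_k^B$, with $f_k^A\in C_c^\infty(-\infty,0)$ and $f_k^B\in C_c^\infty(L,\infty)$. The energy of $e^{-\ii\mathcal K}\ket0$ in $x>L$ is then $\mathcal W[f^B,\Pi(f)]$, where
\begin{equation}\label{eq:W}
\mathcal W[g,X]=2\sum_{kl}C_{kl}\re\braket{\Pi(g_k')X_l}+\sum_{klij}C_{kl}C_{ij}\re\braket{X_lX_j}\int g_k'g_i'\,\dd x .
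\end{equation}
In appendix \ref{ApD} we construct, for every $\epsilon>0$, such a $\mathcal K$ with
\begin{equation}\label{eq:target}
\mathcal W[f^B,\Pi(f)]<-\frac{1-\epsilon}{12\pi L}.
\end{equation}
B cannot apply $e^{-\ii\mathcal K}$ by himself, because it involves A's variables $\Pi(f_k^A)$.

\subsubsection{Classical Communication}

A supplies these variables by continuous-variable teleportation \cite{Vaidman,BK}. The entanglement comes from the vacuum, as in \cite{FooRalph}. We take it from wavelengths so long that using it costs B almost no energy.

Let all $f_k^A$ be supported in $(x_0,0)$. For small $\mu>0$ and large $\Lambda$ define
\begin{equation}
e_k(x)=f_k^A\big(x_0+\mu\ln(x/\Lambda)\big)\quad(x>0),\qquad e_k(x)=0\quad(x\le0),\qquad\check e_k(x)=e_k(-x).
\end{equation}
The $e_k$ have compact support in $(\Lambda,\infty)$. For large $\Lambda$, neither they nor the $\check e_k$ overlap any $f_l$. The form $\int fg'$ is invariant under increasing changes of variable and odd under reflection, so
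\begin{equation}\label{eq:sympl}
\int e_ke_l'=\int f_k^A(f_l^A)'=-\int\check e_k\check e_l' .
\end{equation}
We also need the estimate
\begin{equation}\label{eq:dirichlet}
\lVert h(\ln|x|)\rVert^2\le\frac\pi4\int h'(s)^2\dd s .
\end{equation}
It holds because $4\lVert f\rVert^2$ is the least Dirichlet integral of an extension of $f$ to the upper half-plane, and the radial extension has Dirichlet integral $\pi\int h'^2$. In particular $\lVert e_k+\check e_k\rVert^2\le\frac{\pi\mu}{4}\lVert (f_k^A)'\rVert_2^2$, for every $\Lambda$.

A couples her probes to $\Pi(F_k)$ with $F_k=f_k^A+\check e_k$. These operators commute by \eqref{eq:sympl}. She reads the pointers, rounds the readings to values $z_k$ on a finite grid, and sends them. B applies the local unitary
\begin{equation}\label{eq:UB}
U_{\mathcal B}=\exp\Big[-\ii\sum_k\kappa_kX_k^2\Big],\qquad X_k=\Pi(g_k)+z_k,\qquad g_k=f_k^B+e_k .
\end{equation}
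By \eqref{eq:sympl}, $\int g_kg_l'=\sigma_{kl}$. So $U_{\mathcal B}$ adds $\sum_{kl}g_k'(x)C_{kl}X_l$ to $\Pi(x)$, with the same matrix $C$ as in \eqref{eq:heis}. Since A's action does not affect $\Pi(x)$ for $x>L$, we get $E_B=-\mathcal W[g,X]$. In the Heisenberg picture,
\begin{equation}
X_k=\Pi(f_k)+\Pi(e_k+\check e_k)+\big[z_k-\Pi(F_k)\big].
\end{equation}

We choose the parameters in three steps. First take $\mu$ small, so that the second term has small mean square. Next take $\Lambda$ large. By scaling, $\lVert e_k'\rVert$ and $\lVert e_k'\rVert_2^2$ are proportional to $1/\Lambda$, so $g_k'$ approaches $(f_k^B)'$ in both norms. Finally take the pointers sharp and the grid fine and wide, so that the third term has small mean square.

The finite matrix $C$ stays fixed throughout. Applying the Cauchy-Schwarz inequality to \eqref{eq:W} therefore gives $\mathcal W[g,X]\to\mathcal W[f^B,\Pi(f)]$. We obtain a strictly local protocol with a finite message and
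\begin{equation}\label{eq:sat}
E_B>\frac{1-\epsilon}{12\pi L}.
\end{equation}

\subsubsection{Recovering the Sender's Excess Energy}

Sharp pointers make \eqref{eq:tA} very large, but A can take most of this energy back. Choose $R>0$ and run the above protocol for the gap $L+R$, so that her measurement is confined to $x<-R$. She then redshifts the disturbed part of the field by a unitary supported in a bounded part of $x<0$. This unitary commutes with every operator in $\mathcal W[g,X]$, so $E_B$ is unchanged.

In appendix \ref{ApD} we show that, however large \eqref{eq:tA} is, the redshift can be chosen so that
\begin{equation}\label{eq:pair}
E_A<\frac{1+\epsilon}{12\pi R},\qquad E_B>\frac{1-\epsilon}{12\pi(L+R)} .
\end{equation}
Setting $R=(1+\epsilon)/(12\pi E)$ and letting $\epsilon\to0$ gives the lower bound in \eqref{eq:R3}.

\section{Discussion}

\subsection{Advantage Over Earlier Protocols}

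The protocol of \cite{VMK} has $E_B\sim\eta^\epsilon$ when the distance grows as $\eta$ and $d\sim\eta^2$. Any strictly local protocol in that geometry has $E_B=O(1/\eta)$ \cite{HMY}, so this growth cannot survive the removal of the tails. In \eqref{eq:R2} there are no tails, and $r$, $D$ and $T$ are constant. The growth comes instead from the infinitely many angular channels of the field, and its rate in $d$ is the best possible. Moreover, at fixed accuracy both $E_A$ and $E_B$ grow linearly with $N$. The efficiency, though small, stays bounded away from zero. In \cite{VMK} it vanishes, since $E_A\sim\eta^{4-2\epsilon}$.

With probes of fixed size, known protocols on massless fields and critical chains yield $E_B\propto L^{-6}$ or $L^{-4}$ \cite{HMY,Ikeda,Haque}. Rescaling all lengths together gives the power $1/L$ by dimensional analysis, and Funai and Mart\'in-Mart\'inez showed that QET can match the scaling allowed by quantum interest \cite{Funai}. Equation \eqref{eq:R3} gives the exact constant and the whole trade-off curve. In particular, the optimal $E_B$ tends to $1/(12\pi L)$ for large investments, and the optimal efficiency $1/(1+12\pi LE)$ tends to one for small investments.

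\subsection{Locality and Causality}

The protocols behind (i) and (ii) use ordinary time-ordered interactions. The Hamiltonian density in \eqref{eq:HA} commutes with itself at spacelike separation, and B uses only a classical source.

In the optimal 3+1 dimensional arrangement, A's radiation crosses B's laboratory and has left it completely before he starts. This crossing is not needed for unbounded growth. With $L'=T+D$, the construction of appendix \ref{ApC} works for channels in any cone of directions. All but an arbitrarily small fraction of $E_A$ can then be radiated away from B, and \eqref{eq:block} still holds.

The protocol behind (iii) lies in the class to which the bound of \cite{HMY} applies. However, \eqref{eq:UB} and the redshift act coherently across each agent's interval. This idealizes control signals that are much faster than the field, as for quantum Hall edge currents \cite{Yusa}. If the field itself moves at the speed of light, not every local unitary can be realized causally \cite{Sorkin}. For that case, appendix \ref{ApB} shows that the time-ordered interactions of section \ref{sec:desc} already approach $E_B=1/(48\pi L)$, a quarter of the bound. We have not determined the exact optimum in this smaller class.

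\subsection{Information Theoretic Considerations}

Equation \eqref{eq:R1} has the form of the work bound for a Maxwell demon \cite{SagawaUeda} at the Unruh temperature $1/(2\pi L)$, although no agent accelerates. One bit is worth at most $\ln2/(2\pi L)$. Earlier entropic bounds on QET concern spin systems and qudits and involve model-dependent energy scales \cite{HottaEnt,WangYao}. The closest field-theoretic result is the entropy constraint on negative energy that Blanco and Casini derived from monotonicity of relative entropy \cite{BlancoCasini}. Our proof uses only positivity of the energy and commutativity, and it bounds each outcome separately.

The proof is unchanged if the agents share an entangled state of gapless ancillas. They can then teleport a qudit with a $d^2$-valued message. Sending a qudit, as in the quantum version of \cite{VMK}, therefore yields at most $\ln d/(\pi L)$ under strictly local operations.

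\subsection{Energy Conditions}

Flanagan's inequality \cite{Flanagan,FewsterHollands} states that, for smooth $\xi\ge0$ of compact support,
\begin{equation}\label{eq:flan}
\int\xi\braket\varepsilon\dd x\ge-\frac1{12\pi}\int\big(\partial_x\sqrt\xi\big)^2\dd x .
\end{equation}
After any strictly local protocol, $\braket\varepsilon$ has compact support and vanishes in the gap. It integrates to $E_A$ on A's side and to $-E_B$ on B's side. Take $\sqrt\xi$ equal to $\vartheta$ on A's side, equal to $1$ on B's side and linear in the gap. Smoothing the corners and letting $\xi$ decay slowly far away cost arbitrarily little. Hence
\begin{equation}
E_B\le\vartheta^2E_A+\frac{(1-\vartheta)^2}{12\pi L}.
\end{equation}
The choice $\vartheta=0$ is that of \cite{HMY}. The choice $\vartheta=1/(1+12\pi LE_A)$ gives $E_B\le E_A/(1+12\pi LE_A)$. This expression increases with $E_A$, which completes the proof of \eqref{eq:R3}.

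\section{Conclusions}

Two fixed laboratories in 3+1 dimensions can teleport any amount of energy through the vacuum with strictly local couplings. Asymptotically, each bit of the message delivers $\ln2/(2\pi L)$, and no local protocol does better. For a single chiral field, QET saturates Flanagan's inequality at every level of investment.

These optima are suprema. Every protocol we construct has a finite duration, finitely many probes and a finite message, but we have not bounded how the durations and coupling strengths grow as the optimum is approached. Finding the optimum under limits on these resources remains open.

\appendix

\section{The Information Bound}\label{ApA}

Fix an outcome with $p=p_m>0$ and drop its index. Put $\ket\Psi=A\ket0/\sqrt p$, and let $\mathcal E=\bra\Psi H\ket\Psi-\bra\Psi B^\dagger HB\ket\Psi$ be B's gain for this outcome. We prove that
\begin{equation}\label{eq:single}
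\mathcal E\le\frac{\ln(1/p)}{2\pi L}.
\end{equation}
Averaging over outcomes then gives \eqref{eq:R1}.

Since $H\ge0$, the function
\begin{equation}
\Gamma(z)=p^{-1}\bra0A^\dagger A\,B^\dagger e^{\ii Hz}B\ket0
\end{equation}
is analytic in the upper half-plane and continuous on its closure. Since $0\le A^\dagger A\le I$, it satisfies
\begin{equation}
|\Gamma(z)|\le p^{-1}\lVert A^\dagger A\ket0\rVert\le p^{-1/2}.
\end{equation}

For real $t>-L$, the fields in B's region translated by the time $t$ still commute with those in A's region. In 1+1 dimensions the translated region lies in $x>0$. In 3+1 dimensions it remains timelike to A's. So $B^\dagger e^{\ii Ht}Be^{-\ii Ht}$ commutes with $A$, and $H\ket0=0$ gives
\begin{equation}\label{eq:Greal}
\Gamma(t)=\bra\Psi B^\dagger e^{\ii Ht}Be^{-\ii Ht}\ket\Psi,\qquad|\Gamma(t)|\le1\qquad(t>-L).
\end{equation}
The function $\ln|\Gamma|$ is subharmonic and bounded above. The Poisson inequality therefore yields, for $\tau>0$,
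\begin{equation}\label{eq:poisson}
\ln|\Gamma(\ii\tau)|\le\frac12\ln\frac1p\int_{-\infty}^{-L}\frac{\tau\,\dd t}{\pi(t^2+\tau^2)}\le\frac{\tau\ln(1/p)}{2\pi L}.
\end{equation}

Next we find the slope of $\Gamma$ at the origin. For a vector $\ket\chi$ of finite mean energy, dominated convergence gives $\lVert(e^{-\ii Ht}-1)\ket\chi\rVert^2=o(t)$. Write each exponential in \eqref{eq:Greal} as $1+(e^{\pm\ii Ht}-1)$. The term containing both differences is $o(t)$, so
\begin{equation}
\Gamma(t)=1-\ii\mathcal Et+o(t).
\end{equation}
Thus $(\Gamma(z)-1)/z$ has bounded continuous values on the real axis, and it is $O(1/|z|)$ throughout the half-plane. By the Phragm\'en-Lindel\"of theorem in the variable $-1/z$, it is bounded. It is therefore the Poisson integral of its boundary values, and is continuous at $z=0$. It follows that $\Gamma(\ii\tau)=1+\mathcal E\tau+o(\tau)$. Comparison with \eqref{eq:poisson} proves \eqref{eq:single}.

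\section{Energy Calculations}\label{ApB}

\emph{Rindler modes.} Let $n_\nu=1/(e^{2\pi\nu}-1)$. In logarithmic coordinates the vacuum correlations are
\begin{align}
e^{s+s'}\braket{\Pi(-e^s)\Pi(-e^{s'})}&=\frac{-1}{16\pi\sinh^2\frac{s-s'+\ii0}2}=\int_{\mathbb R}\frac{\dd\nu}{4\pi}\,\nu n_\nu\,e^{-\ii\nu(s-s')},\\
e^{s+s'}\braket{\Pi(e^s)\Pi(-e^{s'})}&=\frac{-1}{16\pi\cosh^2\frac{s-s'}2}=-\int_{\mathbb R}\frac{\dd\nu}{4\pi}\,\frac{\nu\,e^{-\ii\nu(s-s')}}{2\sinh\pi\nu}.
\end{align}
For $\tilde h\in C_c^\infty(0,\infty)$ define $b(h)=\int_{-\infty}^0\dd x\,h(\ln|x|)\Pi(x)$. Then $\braket{b(h_1)b(h_2)}=0$, and
\begin{gather}
\braket{b^\dagger b}=\int_0^\infty\frac{\nu\,\dd\nu}{4\pi}n_\nu|\tilde h|^2,\qquad
\braket{bb^\dagger}=\int_0^\infty\frac{\nu\,\dd\nu}{4\pi}(1+n_\nu)|\tilde h|^2,\label{eq:bb}\\
\gamma(x)\equiv\braket{\Pi(x)b}=-\frac1x\int_0^\infty\frac{\nu\,\dd\nu}{4\pi}\sqrt{n_\nu(1+n_\nu)}\;\tilde h(\nu)\,x^{-\ii\nu}\qquad(x>0).\label{eq:gamma}
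\end{gather}
The mode of section \ref{sec:click} is given by
\begin{equation}
\tilde h(\nu)=-\frac{2\zeta\,\tilde\psi(\nu-\nu_0)}{\nu\sqrt{n_\nu(1+n_\nu)}},
\end{equation}
with $\zeta>0$ fixed by $[b,b^\dagger]=1$. For this mode,
\begin{equation}
\gamma(x)=\zeta x^{-1-\ii\nu_0}\psi(\ln x),\qquad
\bar n=\frac{\zeta^2}\pi\int\dd\nu\,\frac{|\tilde\psi(\nu-\nu_0)|^2}{\nu(1+n_\nu)}\le\frac{2\zeta^2}{\nu_0}.
\end{equation}
Replacing $\psi$ by $\ii\psi$ if necessary, and using \eqref{eq:env}, we have
\begin{equation}\label{eq:regamma}
\int_L^\infty(\re\gamma)^2\dd x\ge\frac12\int_L^\infty|\gamma|^2\dd x\ge\frac{(1-\epsilon)\,\bar n\,\nu_0}{4L}.
\end{equation}

\emph{Click probability.} The state of the mode is $\rho=(1-\theta)\theta^{b^\dagger b}$ with $\theta=\bar n/(1+\bar n)$. By \eqref{eq:bb}, $\bar n$ is an average of $n_\nu$ over $(\nu_0,\nu_0+\nu_1)$, so $e^{-2\pi(\nu_0+\nu_1)}\le\theta\le e^{-2\pi\nu_0}$. From \eqref{eq:M},
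\begin{equation}
\rho^{1/2}M\rho^{1/2}=p\ket\varphi\!\bra\varphi,\qquad p=\frac1{\bra\varphi\rho^{-1}\ket\varphi},\qquad(1-\theta)\theta^{K^2}\le p\le K\theta^{K^2}.
\end{equation}
This proves the first inequality in \eqref{eq:click}, and shows that $p\to0$.

\emph{Conditional mean.} The amplitude $\alpha=\bra\varphi b\ket\varphi=K^{-1}\sum_{j=K^2-K+2}^{K^2}\sqrt j$ is real and obeys $\alpha^2\ge K^2(1-1/K)^3$. The relation $b\rho^{1/2}=\sqrt\theta\,\rho^{1/2}b$ gives
\begin{equation}\label{eq:anti}
\tfrac12\braket{Mb+bM}=\frac{1+\theta}{2\sqrt\theta}\,p\alpha=\frac{(\bar n+\frac12)\,p\alpha}{\sqrt{\bar n(1+\bar n)}} .
\end{equation}
For $u$ supported in $x>0$, the operators $\Pi(u)$ and $b$ commute and have a jointly Gaussian Wigner distribution. Given the value $\beta$ of $b$, the mean of $\Pi(u)$ in this distribution is $\int u\,(\gamma^*\beta+\gamma\beta^*)\,\dd x/(\bar n+\frac12)$. Multiply by the Weyl symbol of $M$ and average. The product of that symbol with $\beta$ is the symbol of $\frac12(Mb+bM)$, so \eqref{eq:anti} yields
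\begin{equation}
\bar\Pi(x)=\frac{\braket{M\Pi(x)}}p=\frac{2\alpha\re\gamma(x)}{\sqrt{\bar n(1+\bar n)}} .
\end{equation}
Together with \eqref{eq:gain} and \eqref{eq:regamma}, this proves the second inequality in \eqref{eq:click}.

\emph{Compact supports.} Fix an admissible $u$ close to $\bar\Pi$ in $L^2(L,\infty)$, and fix $M$ as a matrix in the number basis. Its Weyl symbol is a Schwartz function. Hence $p$ and $\braket{M\Pi(u)}$ depend continuously on the covariance matrix of $\Pi(u)$ and the two quadratures of $b$. Now cut off the Schwartz function $h$ smoothly at large $|s|$, rescale it to restore $[b,b^\dagger]=1$, and read out the quadratures through \eqref{eq:readout}. Each step changes the covariances arbitrarily little.

\emph{The value $1/(48\pi L)$.} Choose $\tilde h_i\in C_c^\infty(0,\infty)$ forming an orthonormal basis for the measure $\nu(1+n_\nu)\dd\nu/4\pi$. Let A heterodyne the modes spanned by the first $N$ of the $b(h_i)$. Heterodyne outcomes have antinormally ordered moments. By \eqref{eq:bb}, the outcomes $\beta_i$ for the $b(h_i)$ are therefore independent complex Gaussians of unit variance, and the conditional mean field is $\bar\Pi=\sum_{i\le N}(\gamma_i^*\beta_i+\gamma_i\beta_i^*)$. Parseval's identity and \eqref{eq:gamma} show that its mean square increases to
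\begin{equation}
2\sum_{i=1}^\infty|\gamma_i(x)|^2=\frac2{x^2}\int_0^\infty\frac{\nu\,\dd\nu}{4\pi}\,n_\nu=\frac1{48\pi x^2}.
\end{equation}
By \eqref{eq:gain} and monotone convergence, $E_B\to1/(48\pi L)$. For fixed $N$, and a displacement linear in the outcomes, the gain depends only on finitely many second moments. Compact supports, probe noise and rounding therefore cost arbitrarily little.

\section{Laboratories of Fixed Size}\label{ApC}

By \eqref{eq:planewave}, a source $\lambda(t,\bm x)$ couples to $\int\dd^2n\,\dd u\,(\mathcal R\lambda)(u,\bm n)\Pi(u,\bm n)$, where
\begin{equation}
(\mathcal R\lambda)(u,\bm n)=\frac1{2\pi}\int\dd^3x\,\lambda(u+\bm n\cdot\bm x,\bm x).
\end{equation}
We measure such profiles in the norm of $L^2(S^2;H^2(\mathbb R))$, where $H^2$ is the Sobolev space.

Let $I$ be an open half-line of times and $\bm x_0$ a point. Consider smooth sources compactly supported in $I$ times an arbitrarily small ball around $\bm x_0$. We claim that their profiles approximate every function
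\begin{equation}\label{eq:profiles}
G(u+\bm n\cdot\bm x_0,\bm n),\qquad G\in L^2\big(S^2;H_0^2(I)\big),
\end{equation}
where $H_0^2(I)$ is the closure of $C_c^\infty(I)$. This is a free-field form of the timelike tube theorem \cite{Borchers}, in a norm that controls the energy.

To prove the claim, take $\chi\in C_c^\infty(I)$, a homogeneous polynomial $Y$ of degree $\ell$, and a mollifier $j_\delta$ of radius $\delta$. For $\lambda=\chi(t)Y(\nabla)j_\delta(\bm x-\bm x_0)$, integration by parts gives
\begin{equation}
\mathcal R\lambda\ \longrightarrow\ \frac{(-1)^\ell}{2\pi}Y(\bm n)\chi^{(\ell)}(u+\bm n\cdot\bm x_0)\qquad(\delta\to0).
\end{equation}
The derivatives $\chi^{(\ell)}$ are dense in $H_0^2(I)$. Indeed, a continuous functional that annihilates them is a distribution with vanishing $\ell$th derivative, hence a polynomial. Test a nonzero polynomial against a positive bump dilated by a factor $a$ about the endpoint of $I$. The result grows at least as $a$, while the $H^2$ norm of the bump grows as $\sqrt a$. So the polynomial must vanish. Since polynomials in $\bm n$ are dense in $L^2(S^2)$, and the shift by $\bm n\cdot\bm x_0$ is an isometry, the claim follows.

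Given $L'>L$, choose one point in each laboratory such that their distance exceeds $T-L'$. This is possible because $T-L'<D+2r$. Put the origin at A's point and call B's point $\bm x_B$. The cap
\begin{equation}
\Sigma=\{\bm n\in S^2:\ T-\bm n\cdot\bm x_B<L'\}
\end{equation}
is open and nonempty, so it supports infinitely many real orthonormal functions $Y_j$. By \eqref{eq:profiles}, A can approximate $Y_j(\bm n)F(u)$ for every $F\in C_c^\infty(-\infty,0)$. B can approximate $Y_j(\bm n)g(u)$ for every $g\in C_c^\infty(L',\infty)$, because $Y_j(\bm n)g(t-\bm n\cdot\bm x_B)$ is supported in $t>T$.

Now fix $N$. The protocol of section \ref{sec:scaling} uses $2N$ profiles for A and $N$ for B. Replace each by an approximating source. The commutator matrix of A's fields is then close to canonical. A symplectic Gram-Schmidt recombination of her sources, close to the identity, makes it exactly canonical, so that the $N$ click projectors on the probes commute.

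By \eqref{eq:disp}, $E_B$ is a finite sum of Gaussian averages of bounded continuous Weyl symbols multiplied by affine functions of B's fields. The covariances and constants that enter involve at most the $H^{3/2}$ norms of the profiles. The energy $E_A$ involves only their $H^1$ norms. Both energies therefore converge to their $N$-channel values.

\section{Stress-Energy Calculations}\label{ApD}

We use a standard fact \cite{Flanagan,FewsterHollands}. Let $V$ be a diffeomorphism of the line that is the identity outside a compact subset of an open interval. Then $\Pi(x)\mapsto V'(x)\Pi(V(x))$ is implemented by a unitary localized in that interval, under which
\begin{equation}\label{eq:schw}
\varepsilon(x)\mapsto V'(x)^2\varepsilon(V(x))-\frac1{24\pi}\{V,x\},\qquad\{V,x\}=\frac{V'''}{V'}-\frac32\Big(\frac{V''}{V'}\Big)^2 .
\end{equation}
The first three steps below prove \eqref{eq:target}. The fourth proves \eqref{eq:pair}.

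\emph{1. A flow through infinity.} Set $y=-1/(x-L)$ and $\hat\Pi(y)\dd y=\Pi(x)\dd x$. This M\"obius map preserves the form of the vacuum two-point function, and with it $\lVert f\rVert$ and $\int fg'$. B's region becomes $y<0$ and A's becomes $0<y<1/L$. They touch at $y=0$, which is $x=\infty$. The energy in B's region is $\int_{-\infty}^0y^2\hat\varepsilon(y)\,\dd y$.

Fix $0<v_0<1/L$ and a smooth $0\le\chi\le1$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. For large $y_0$, let $v\in C_c^\infty(-\infty,1/L)$ satisfy $v(y)=v_0\chi(y/y_0)$ for $y\le v_0$. Let $V$ be the time-one flow of $v$. Then $V(y)=y$ for $y\le-2y_0$, and $V(y)=y+v_0$ on $[-y_0,0]$.

On $y\le0$, the map $V$ is a dilation by $y_0$ of the flow of $\chi$ for the time $v_0/y_0$. Hence $V'=1+O(y_0^{-1})$, $V''=O(y_0^{-2})$ and $V'''=O(y_0^{-3})$, so that $\{V,y\}=V'''+O(y_0^{-4})$. Integration by parts gives $\int_{-\infty}^0y^2V'''\dd y=2v_0$. The transformed vacuum therefore has energy
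\begin{equation}\label{eq:flow}
-\frac1{24\pi}\int_{-\infty}^0y^2\{V,y\}\,\dd y=-\frac{v_0}{12\pi}+O(1/y_0)
\end{equation}
in B's region. Fix $v_0$ and $y_0$ so that this is less than $-(1-\epsilon)/(12\pi L)$.

\emph{2. Finitely many modes.} Consider a linear evolution $\partial_t\hat\Pi=\mathsf D\hat\Pi$. Write the two-point function as $w+\Delta_t$, where $w(y-y')$ is its vacuum value. The energy density is $\Delta_t(y,y)$, and
\begin{equation}\label{eq:Delta}
\partial_t\Delta=\mathbb D\Delta+\mathbb Dw,\qquad\Delta_0=0,\qquad\mathbb D=\mathsf D\otimes1+1\otimes\mathsf D .
\end{equation}
The flow of step 1 has $\mathsf D_0f=(vf)'$. Its source term is
\begin{equation}
\mathbb D_0w=-\frac1{4\pi}\partial_y\partial_{y'}\frac{v(y)-v(y')}{y-y'},
\end{equation}
which lies in every Sobolev space $H^s(\mathbb R^2)$. So does the solution $\Delta_t^0$, uniformly for $0\le t\le1$.

Let $J_\delta$ be convolution with an even, nonnegative mollifier $j_\delta$ of radius $\delta$, and use the Friedrichs regularization $\mathsf D_\delta=J_\delta\mathsf D_0J_\delta$. Translation invariance gives $(J_\delta\otimes1)w=(1\otimes J_\delta)w$. Therefore
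\begin{equation}
\mathbb D_\delta w=(J_\delta\otimes J_\delta)\mathbb D_0w\ \longrightarrow\ \mathbb D_0w\quad\text{in }H^2 .
\end{equation}
Integration by parts gives $\re\langle u,(\mathsf D_0\otimes1)u\rangle_{H^2}\le c_v\lVert u\rVert_{H^2}^2$, with $c_v$ depending only on $v$, and likewise in the second variable. Since $J_\delta$ is a self-adjoint contraction on $H^2$, the same bound holds for $\mathsf D_\delta$. Subtracting the two versions of \eqref{eq:Delta} and applying Gronwall's inequality,
\begin{equation}
\lVert\Delta_1^\delta-\Delta_1^0\rVert_{H^2}\le e^{2c_v}\int_0^1\big\lVert(\mathbb D_\delta-\mathbb D_0)(\Delta_t^0+w)\big\rVert_{H^2}\,\dd t\ \longrightarrow\ 0 .
\end{equation}

For fixed $\delta$, the operator $\mathsf D_\delta$ has the kernel $\int\dd y_1\,v(y_1)j_\delta'(y-y_1)j_\delta(y'-y_1)$. Its Riemann sums have the form $\sum_k\kappa_kf_k'(y)f_k(y')$, with $f_k=j_\delta(\cdot-y_k)$. These are exactly the kernels generated by $\mathcal K=\sum_k\kappa_k\hat\Pi(f_k)^2$. The sums converge with all derivatives on a fixed compact set. The operators $\mathbb D$ then converge in norm on $H^2$. The sources $\mathbb Dw$ also converge in $H^2$, because convolution with $w$ is a Fourier multiplier of order one. Hence the solutions of \eqref{eq:Delta} converge in $H^2$.

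Convergence in $H^2(\mathbb R^2)$ implies uniform convergence, and all these energy densities vanish outside a fixed compact set. So some finite $\mathcal K$, with $f_k\in C_c^\infty(-\infty,1/L)$ as functions of $y$, produces an energy less than $-(1-\epsilon)/(12\pi L)$ in B's region.

\emph{3. Bounded supports.} The $f_k$ need not yet vanish near $y=0$. By \eqref{eq:heis}, the energy in B's region is
\begin{equation}
\int_L^\infty\dd x\Big[2\sum_{kl}f_k'(x)C_{kl}\re\braket{\Pi(x)\Pi(f_l)}+\sum_{klij}f_k'(x)f_i'(x)C_{kl}C_{ij}\re\braket{\Pi(f_l)\Pi(f_j)}\Big].
\end{equation}
The function $\re\braket{\Pi(\cdot)\Pi(f)}$ has $L^2$ norm $\frac14\lVert f'\rVert_2$, and $|\sigma_{kl}|\le4\lVert f_k\rVert\lVert f_l\rVert$. The energy is therefore continuous in the norm $\lVert f\rVert+\lVert\partial_xf\rVert_2$.

Let $\eta_\mu(y)=1-\chi(\mu\ln|Ly|)$, with $\chi$ as in step 1. This function equals $1$ near $y=0$, and its support shrinks to that point as $\mu\to0$. For $f=f_k$, write
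\begin{equation}
f\eta_\mu=f|_{y=0}\,\eta_\mu+(f-f|_{y=0})\,\eta_\mu .
\end{equation}
The first term tends to zero in $\lVert\cdot\rVert$ by \eqref{eq:dirichlet}. So does the second, since its $y$-derivative is uniformly bounded and its support shrinks. Also $\lVert\partial_x(f\eta_\mu)\rVert_2^2=\int y^2[\partial_y(f\eta_\mu)]^2\dd y\to0$, because the integrand is uniformly bounded.

We may thus replace $f_k$ by $f_k(1-\eta_\mu)$ for small $\mu$. As a function of $x$, this is the sum of an element of $C_c^\infty(-\infty,0)$ and an element of $C_c^\infty(L,\infty)$. This proves \eqref{eq:target}.

\emph{4. The redshift.} Let $\xi>0$ be smooth, equal to $1$ outside a compact subset of $(-\infty,0)$, and such that $\int(1/\xi-1)\,\dd x=0$. Then $V^{-1}(x)=\int_0^x\dd x'/\xi(x')$ defines a diffeomorphism compactly supported in A's region. Integrating \eqref{eq:schw} gives the identity that underlies \eqref{eq:flan}:
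\begin{equation}\label{eq:red}
E_A=\int\xi\,\varepsilon_A\,\dd x+\frac1{12\pi}\int\big(\partial_x\sqrt\xi\big)^2\dd x .
\end{equation}

Suppose that the density $\varepsilon_A$ of \eqref{eq:tA} is supported in $[-R',-R]$, and take a small $\delta>0$. Moving to the left from the origin, choose $\sqrt\xi$ as follows.
\begin{itemize}
\item On $[-R,0]$ it falls from $1$ to $\delta$, with $\int(\partial_x\sqrt\xi)^2\le1/R$.
\item On $[-R',-R]$ it equals $\delta$.
\item Over a further length $1/\delta$ it rises back to $1$, with $\int(\partial_x\sqrt\xi)^2\le\delta$.
\item Beyond that it equals $1$ plus a fixed nonnegative bump dilated by a factor $a$.
\end{itemize}
The bump contributes $O(1/a)$ to \eqref{eq:red}, and a negative multiple of $a$ to $\int(1/\xi-1)$. The constraint on $\xi$ therefore fixes $a$, and $a\to\infty$ as $\delta\to0$. Hence
\begin{equation}
E_A\le\delta^2\int\varepsilon_A\,\dd x+\frac1{12\pi}\Big(\frac1R+\delta+O(1/a)\Big)\ \longrightarrow\ \frac1{12\pi R}.
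\end{equation}
Together with \eqref{eq:sat} for the gap $L+R$, this proves \eqref{eq:pair}.

\begin{thebibliography}{99}
\bibitem{Hotta2008} M. Hotta, Phys. Rev. D \textbf{78}, 045006 (2008).
\bibitem{HottaEM} M. Hotta, J. Phys. A \textbf{43}, 105305 (2010), arXiv:0908.2674.
\bibitem{Review} B. Ragula and E. Mart\'in-Mart\'inez, Can. J. Phys. \textbf{103}, 1094 (2025), arXiv:2505.04689.
\bibitem{HMY} M. Hotta, J. Matsumoto and G. Yusa, Phys. Rev. A \textbf{89}, 012311 (2014), arXiv:1305.3955.
\bibitem{Flanagan} \'E. \'E. Flanagan, Phys. Rev. D \textbf{56}, 4922 (1997).
\bibitem{VMK} G. Verdon-Akzam, E. Mart\'in-Mart\'inez and A. Kempf, Phys. Rev. A \textbf{93}, 022308 (2016), arXiv:1510.03751.
\bibitem{Funai} N. Funai and E. Mart\'in-Mart\'inez, Phys. Rev. D \textbf{96}, 025014 (2017), arXiv:1701.03805.
\bibitem{Ikeda} K. Ikeda, arXiv:2604.09973 (2026).
\bibitem{Haque} T. Haque, arXiv:2609.00928 (2026).
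\bibitem{FordRoman} L. H. Ford and T. A. Roman, Phys. Rev. D \textbf{60}, 104018 (1999).
\bibitem{FewsterTeo} C. J. Fewster and E. Teo, Phys. Rev. D \textbf{61}, 084012 (2000).
\bibitem{AK} E. Arthurs and J. L. Kelly, Bell Syst. Tech. J. \textbf{44}, 725 (1965).
\bibitem{UW} W. G. Unruh and R. M. Wald, Phys. Rev. D \textbf{29}, 1047 (1984).
\bibitem{OlsonRalph} S. J. Olson and T. C. Ralph, Phys. Rev. Lett. \textbf{106}, 110404 (2011).
\bibitem{Vaidman} L. Vaidman, Phys. Rev. A \textbf{49}, 1473 (1994).
\bibitem{BK} S. L. Braunstein and H. J. Kimble, Phys. Rev. Lett. \textbf{80}, 869 (1998).
\bibitem{FooRalph} J. Foo and T. C. Ralph, Phys. Rev. D \textbf{101}, 085006 (2020), arXiv:2001.03387.
\bibitem{Yusa} G. Yusa, W. Izumida and M. Hotta, Phys. Rev. A \textbf{84}, 032336 (2011).
\bibitem{Sorkin} R. D. Sorkin, arXiv:gr-qc/9302018 (1993).
\bibitem{SagawaUeda} T. Sagawa and M. Ueda, Phys. Rev. Lett. \textbf{100}, 080403 (2008).
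\bibitem{HottaEnt} M. Hotta, arXiv:1002.0200 (2010); arXiv:1301.0485 (2013).
\bibitem{WangYao} J. Wang and S. Yao, Quantum \textbf{8}, 1564 (2024), arXiv:2405.13886.
\bibitem{BlancoCasini} D. D. Blanco and H. Casini, Phys. Rev. Lett. \textbf{111}, 221601 (2013).
\bibitem{FewsterHollands} C. J. Fewster and S. Hollands, Rev. Math. Phys. \textbf{17}, 577 (2005).
\bibitem{Borchers} H. J. Borchers, Nuovo Cimento \textbf{19}, 787 (1961).
\end{thebibliography}

\end{document}
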